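\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\Lif}{\mathbf{Lif}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\delay}{\mathsf{delay}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Modified Realizability with Markov's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kreisel's modified realizability requires a realizer to be total on a set of
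\emph{potential} inputs, and for this reason it refutes Markov's principle.
Kajikawa, Kaku, Kihara and Nakata have asked whether adding this principle as an
oracle turns the modified realizability topos into the effective topos, and
whether adding it together with $\LLPO$ produces the Lifschitz topos.

We answer both questions in the negative. We compute the two toposes explicitly
as models of \emph{partial correctness}. They have the same finite-type
arithmetic as the effective and Lifschitz toposes respectively, but they refute
Shanin's principle, so neither is equivalent to any subtopos of the effective
topos. The obstruction applies to every countable family of oracles with typed
answers, and each of the two gaps contains a copy of the Turing degrees.
\end{abstract}

\section{Introduction}

In Kleene's realizability, a program realizes $\varphi\to\psi$ when it sends
evidence for $\varphi$ to evidence for $\psi$; on other inputs it may do
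anything at all. Modified realizability~\cite{kreisel,troelstra} asks for more.
A proposition $p$ has a set $p^+$ of \emph{actual} realizers inside a set
$p^\circ$ of \emph{potential} ones, and a realizer $f$ of $p\to q$ has two
obligations:
\begin{align}
  x\in p^+ &\implies f(x)\text{ is defined and lies in }q^+,\label{eq:actual}\\
  x\in p^\circ &\implies f(x)\text{ is defined and lies in }q^\circ.\label{eq:potential}
\end{align}
One may read $p^\circ$ as a type and $p^+$ as a specification for programs of
that type. The two interpretations extend to higher-order logic in the effective
topos $\Eff$~\cite{hyland} and the modified realizability topos
$\Mod$~\cite{grayson,vo97}.

\paragraph{Search}
Markov's principle ($\MP$) says that a computation which cannot fail to halt
does halt. Kleene realizes it by unbounded search. This violates
obligation~\eqref{eq:potential}, because the search diverges on inputs that are
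merely potential, and indeed $\MP$ fails in $\Mod$.

\paragraph{Oracles}
A principle can be restored by passing to the largest subtopos in which it
holds. Computationally, this gives realizers access to an \emph{oracle} for the
principle~\cite{lee-vo,kihara,ahman-bauer}. For instance, an oracle for the
lesser limited principle of omniscience ($\LLPO$) is shown two computations that
do not both halt, and names one that diverges. Choices of this kind are the
basis of Lifschitz's realizability~\cite{lifschitz}, whose topos $\Lif$ is a
subtopos of $\Eff$~\cite{vo96,vo08}.

\subsection{Recovering Kleene's realizability}

Since search is the visible difference between the two interpretations, one
might expect it to be the only one. In their study of the subtoposes of $\Mod$,
Kajikawa, Kaku, Kihara and Nakata~\cite{kkkn} ask:
\begin{enumerate}
\item Does $\Eff$ coincide with $\Mod$ augmented by the oracle $\MP$?
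\item Does $\Lif$ coincide with $\Mod$ augmented by the oracles $\MP$ and $\LLPO$?
\end{enumerate}

Obligation~\eqref{eq:potential}, however, has two parts: the program must
terminate, and its result must be well typed. An oracle for $\MP$ removes the
first part and leaves the second:
\begin{equation}\label{eq:partial}
  x\in p^\circ\text{ and }f(x)\text{ is defined}\implies f(x)\in q^\circ.
\end{equation}
We will show that what is left cannot be detected in finite-type arithmetic, but
can be detected by quantifying over propositions.

\subsection{Results}

We work over Kleene's first algebra, with a classical metatheory, and prove the
following.
\begin{enumerate}
\item The toposes in the two questions are given by explicit local operators
  $L$ and $K$ (Theorems~\ref{thm:L} and~\ref{thm:K}).
\item The toposes $\Mod_L$ and $\Mod_K$ satisfy the same sentences of
  finite-type arithmetic as $\Eff$ and $\Lif$ respectively
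  (Theorem~\ref{thm:finite}).
\item Neither is equivalent to any subtopos of $\Eff$, so both questions have
  negative answers (Corollary~\ref{cor:answer}). This does not depend on how the
  two principles are coded, provided that their answers are typed in the sense
  of Definition~\ref{def:typed} (Theorem~\ref{thm:nogo}).
\item The Turing degrees embed, order reversed, among the subtoposes between
  $\Eff$ and $\Mod_L$, and among those between $\Lif$ and $\Mod_K$
  (Theorem~\ref{thm:degrees}).
\end{enumerate}

\section{Realizers and Oracles}\label{sec:background}

Write $e\cdot x$ for Kleene application and $\pair{-}{-}$ for a recursive
bijective pairing. As usual for modified realizability, the coding is chosen so
that $0\cdot x=0$ and $\pair00=0$. We write $\Lambda x.\,t$ for the index of
$x\mapsto t$ supplied by the $s$-$m$-$n$ theorem, and $\delay(t)$ for
$\Lambda z.\,t$ with $z$ fresh. Thus $\delay(t)$ is always defined, and
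$\delay(t)\cdot0\simeq t$. For $A,B\subseteq\N$, let $A\Rightarrow B$ be the set
of $e$ such that $e\cdot a$ is defined and lies in $B$ for all $a\in A$.

\paragraph{Truth values}
Let $\Sigma$ be the set of pairs $p=(p^+,p^\circ)$ with
$p^+\subseteq p^\circ\subseteq\N$ and $0\in p^\circ$. Put
$\bot=(\emptyset,\{0\})$ and
\begin{align*}
  p\wedge q&=\bigl(\pair{p^+}{q^+},\ \pair{p^\circ}{q^\circ}\bigr),\\
  p\to q&=\bigl((p^+\Rightarrow q^+)\cap(p^\circ\Rightarrow q^\circ),\
           p^\circ\Rightarrow q^\circ\bigr).
\end{align*}
Quantifiers over a non-empty set are componentwise intersections and unions; an
existential quantifier over the empty set gives $\bot$. Observe that
\begin{equation}\label{eq:notnot}
  0\in(\neg\neg p)^+\ \text{ if }p^+\neq\emptyset,
  \qquad
  (\neg\neg p)^+=\emptyset\ \text{ if }p^+=\emptyset.
\end{equation}

A \emph{predicate} on a set $I$ is a function $I\to\Sigma$. A number
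\emph{realizes} $\varphi\vdash\psi$ if it lies in $(\varphi(i)\to\psi(i))^+$ for
every $i\in I$. This is the modified realizability tripos, and $\Mod$ is its
topos. Objects are sets $X$ with a predicate $[x\approx x']$ that is symmetric
and transitive in the tripos, and arrows are represented by functional
relations. The natural numbers object $N$ is $\N$ with
$[m\approx n]=(\{m\}\cap\{n\},\N)$. The topos $\Eff$ is obtained in the same way
from subsets of $\N$, with $\Rightarrow$ as implication. For these facts and for
those in the next paragraph, see~\cite{hjp,vo97,vo08}.

\paragraph{Local operators}
A \emph{local operator} is a function $J:\Sigma\to\Sigma$ for which the
following are realized uniformly in $p$ and $q$:
\[
  \text{(L1)}\ \ (p\to q)\vdash(Jp\to Jq),\qquad
  \text{(L2)}\ \ p\vdash Jp,\qquad
  \text{(L3)}\ \ JJp\vdash Jp.
\]
Write $J\le J'$ when $Jp\vdash J'p$ uniformly in $p$. Up to equivalence, local
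operators correspond to subtoposes of $\Mod$, with the order reversed. The
subtopos $\Mod_J$ is the topos of the tripos with the same predicates and the
entailment relation $\varphi\vdash J\psi$. For $J\le J'$, sheafification
$\Mod_J\to\Mod_{J'}$ leaves objects and functional relations unchanged, and the
closure of a subobject $\varphi$ is $[x\approx x]\wedge J'\varphi(x)$. The same
description applies to a local operator $j$ on subsets of $\N$ and its subtopos
$\Eff_j$.

We write $\ret$ for a realizer of (L2). From (L1) and (L3) we obtain a partial
recursive function $\bind$ with the following properties, for all $p$ and $q$:
\begin{itemize}
\item if $x\in(Jp)^\circ$ and $g\in p^\circ\Rightarrow(Jq)^\circ$, then
  $\bind(x,g)$ is defined and lies in $(Jq)^\circ$;
\item if in addition $x\in(Jp)^+$ and $g\in p^+\Rightarrow(Jq)^+$, then
  $\bind(x,g)\in(Jq)^+$.
\end{itemize}

\paragraph{Oracles}
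An \emph{oracle} is a pair $(\varphi,\psi)$ of predicates on a set of
\emph{instances}. Realizers of $\varphi(i)$ are \emph{queries}, and realizers of
$\psi(i)$ are \emph{answers}. An operator $J$ \emph{forces} the oracle if
$\varphi\vdash J\psi$. To augment $\Mod$ by some oracles is to pass to $\Mod_J$
for the least $J$ that forces them.

The oracle $\MP$ has an instance for each $e\in\N$, and the oracle $\LLPO$ has
one for each $(d,e)\in\N^2$. In both, every number is a potential query and a
potential answer. The actual ones are as follows.
\begin{itemize}
\item For $\MP$, the only actual query is $e$, and only if $e\cdot0\dn$. The
  actual answers are the $t$ such that $e\cdot0$ halts within $t$ steps.
\item For $\LLPO$, the only actual query is $\pair de$, and only if $d\cdot0$
  and $e\cdot0$ do not both halt. The actual answers are $0$ if $d\cdot0\up$,
  and $1$ if $e\cdot0\up$.
\end{itemize}

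\section{Partial Correctness}\label{sec:partial}

Our first operator delays a realizer, and allows a potential realizer to
diverge:
\[
  Lp=\bigl(\{e\mid e\cdot0\dn\text{ and }e\cdot0\in p^+\},\ \
           \{e\mid\text{if }e\cdot0\dn\text{ then }e\cdot0\in p^\circ\}\bigr).
\]
So $\varphi\vdash L\psi$ holds exactly when one partial recursive function
satisfies \eqref{eq:actual} and~\eqref{eq:partial} for every $\varphi(i)$ and
$\psi(i)$.

The second operator adds finite choice. For $c=\pair sd$, let $F(c)$ be the
finite set with canonical index $s$, so that $F(0)=\emptyset$. We call $d$ the
\emph{refuter} of $c$, and put $V(c)=\{x\in F(c)\mid d\cdot x\up\}$. Define
\begin{align*}
  Cp&=\bigl(\{c\mid F(c)\subseteq p^\circ\text{ and }
            \emptyset\neq V(c)\subseteq p^+\},\ \
            \{c\mid F(c)\subseteq p^\circ\}\bigr),\\
  Kp&=L(Cp).
\end{align*}
Both $L$ and $K$ are local operators (Lemmas~\ref{lem:Lop} and~\ref{lem:Kop} in
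the appendix).

\subsection{Universal properties}

\begin{theorem}\label{thm:L}
The least local operator that forces $\MP$ is $L$.
\end{theorem}

\begin{proof}
Write $\MP=(\varphi,\psi)$. Since $(L\psi(e))^\circ=\N$, the function sending
$e$ to a delayed search for the halting time of $e\cdot0$ realizes
$\varphi\vdash L\psi$.

Conversely, let $o$ realize $\varphi\vdash J\psi$. Let $v(x,t)$ be the value of
$x\cdot0$ if this computation halts within $t$ steps, and $0$ otherwise. Put
$g_x=\Lambda t.\,\ret\cdot v(x,t)$. We claim that
$x\mapsto\bind(o\cdot x,g_x)$ realizes $Lp\vdash Jp$.

Suppose $x\in(Lp)^\circ$. Then $v(x,t)\in p^\circ$ for every $t$, so
$g_x\in\N\Rightarrow(Jp)^\circ$. Also $x$ is a potential query for the instance
$x$, so $o\cdot x\in(J\psi(x))^\circ$. The result therefore lies in
$(Jp)^\circ$. If $x\in(Lp)^+$, then $x$ is an actual query, and $v(x,t)\in p^+$
for every actual answer $t$. The result then lies in $(Jp)^+$.
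\end{proof}

\begin{theorem}\label{thm:K}
The least local operator that forces $\MP$ and $\LLPO$ is $K$.
\end{theorem}

\begin{proof}
Sending $x$ to a code with $F=V=\{x\}$ realizes $p\vdash Cp$. Hence $L\le K$,
and $K$ forces $\MP$. It also forces $\LLPO$: send $\pair de$ to a delayed code
with $F=\{0,1\}$ whose refuter runs $d\cdot0$ on input $0$ and $e\cdot0$ on
input $1$.

Now let $J$ force both oracles. By Theorem~\ref{thm:L} it suffices to realize
$Cp\vdash Jp$, for then $L(Cp)\vdash J(Cp)\vdash JJp\vdash Jp$. Let $o$ witness
that $J$ forces $\LLPO$. We define $h(c)$ by recursion on the size of $F(c)$.

If $F(c)=\emptyset$, put $h(c)=\ret\cdot0$. If $F(c)=\{x\}$, put
$h(c)=\ret\cdot x$. Otherwise let $x=\min F(c)$, and let $c'$ have the same
refuter as $c$, with $F(c')=F(c)\setminus\{x\}$. Compute $m_0,m_1$ such that
$m_0\cdot0\dn$ iff $x\notin V(c)$, and $m_1\cdot0\dn$ iff $V(c')=\emptyset$. Put
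\[
  h(c)=\bind\bigl(o\cdot\pair{m_0}{m_1},\
     \Lambda r.\ \text{if }r=0\text{ then }\ret\cdot x\text{ else }h(c')\bigr).
\]

By induction, $c\in(Cp)^\circ$ implies $h(c)\in(Jp)^\circ$. We show by a second
induction that $c\in(Cp)^+$ implies $h(c)\in(Jp)^+$. The first case cannot
occur, and in the second $x\in V(c)\subseteq p^+$. In the third,
$\pair{m_0}{m_1}$ is an actual query because $V(c)\neq\emptyset$. If $0$ is an
actual answer then $x\in V(c)\subseteq p^+$, and if $1$ is an actual answer then
$c'\in(Cp)^+$.
\end{proof}

\subsection{Forgetting the potential realizers}

Next we locate $\Eff$ and $\Lif$ inside these two toposes. Write
$p^\flat=(p^+,\N)$, and note that the identity realizes $p\vdash p^\flat$.

\begin{definition}
A local operator $J$ is \emph{tame} if $L\le J$ and $(J(A,\N))^\circ=\N$ for all
$A\subseteq\N$. For such $J$, put $J^\flat p=J(p^\flat)$ and
$j(A)=(J(A,\N))^+$, so that $J^\flat p=(j(p^+),\N)$.
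\end{definition}

\begin{lemma}\label{lem:flat}
If $J$ is tame, then $J^\flat$ is a local operator above $J$, and $j$ is a local
operator for $\Eff$. Moreover, $\varphi\vdash J^\flat\psi$ holds iff $\varphi^+$
entails $j\psi^+$ in the effective tripos. Consequently
$\Mod_{J^\flat}\simeq\Eff_j$.
\end{lemma}

\begin{proof}
Let $\ell$ realize $Lp\vdash Jp$, and for any number $f$ put
$\hat f=\Lambda x.\,\ell\cdot\delay(f\cdot x)$. For all $A$ and $B$, the number
$\hat f$ is a potential realizer of $(A,\N)\to J(B,\N)$, and it is an actual one
if $f\in A\Rightarrow B$. Hence $\Lambda f.\,\Lambda x.\,\bind(x,\hat f)$
realizes (L1), both for $J^\flat$ and for $j$.

From $p\vdash p^\flat$ we get (L2) and $J\le J^\flat$. Since
$(J^\flat p)^\flat=J^\flat p$, we have $J^\flat J^\flat p=JJ(p^\flat)$, which
gives (L3). Taking actual parts gives (L2) and (L3) for $j$.

A realizer of $\varphi\vdash J^\flat\psi$ is in particular a realizer of the
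corresponding entailment in the effective tripos. Conversely, if $f$ realizes
the latter, then $\hat f$ realizes $\varphi\vdash JJ^\flat\psi$, and
$JJ^\flat\psi\vdash J^\flat\psi$. Finally, $p\mapsto p^+$ is surjective, so it
is an equivalence between the two triposes.
\end{proof}

Both $L$ and $K$ are tame. For $L$, the operator $j$ is equivalent to the
identity. For $K$, it is equivalent to
$A\mapsto\{c\mid\emptyset\neq V(c)\subseteq A\}$. This is the Lifschitz
operator~\cite{vo96,vo08}, written with finite sets in place of upper bounds.
Thus
\[
  \Eff\simeq\Mod_{L^\flat}\subseteq\Mod_L
  \qquad\text{and}\qquad
  \Lif\simeq\Mod_{K^\flat}\subseteq\Mod_K.
\]

\begin{corollary}\label{cor:missing}
For tame $J$, the least local operator above $J$ that forces the oracle
$(p^\flat,p)_{p\in\Sigma}$ is $J^\flat$.
\end{corollary}

\begin{proof}
We have $p^\flat\vdash J^\flat p$ by (L2) for $J$. If $J'\ge J$ forces the
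oracle, then $J(p^\flat)\vdash J'(p^\flat)\vdash J'J'p\vdash J'p$.
\end{proof}

\subsection{Finite-type arithmetic}

Fix a tame $J$. We work in $\Mod_J$, and the words \emph{sheaf} and
\emph{closed} refer to its subtopos $\Mod_{J^\flat}$. Call a predicate $\varphi$
\emph{flat} if $J^\flat\varphi\vdash J\varphi$.

Flatness is invariant under equivalence in the tripos of $\Mod_J$. A flat
$\varphi$ is equivalent there to $\varphi^\flat$, and any predicate whose
potential part is constantly $\N$ is flat. It follows that $\bot$ is flat, and
that flat predicates are closed under reindexing, conjunction and
\emph{existential quantification}.

\begin{lemma}\label{lem:sheaf}
Every object of $\Mod_J$ with flat equality is a sheaf, and every sheaf is
isomorphic to such an object.
\end{lemma}

\begin{proof}
Let $Y$ have flat equality. By the Yoneda lemma, it suffices to show for each
$X$ that sheafification is bijective on arrows $X\to Y$.

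Given a functional relation $R$ from $X$ to $Y$ in $\Mod_{J^\flat}$, put
\[
  R'(x,y)=[x\approx x]\wedge J^\flat R(x,y).
\]
This is equivalent to $R$ in $\Mod_{J^\flat}$, and we check that it is
functional in $\Mod_J$. It is extensional because $R$ is. It is strict and
single-valued because $J^\flat[y\approx y']\vdash J[y\approx y']$. It is total
because $\exists y.\,J^\flat R(x,y)$ is flat, so that
\[
  [x\approx x]\vdash J^\flat\exists y.\,J^\flat R(x,y)
  \vdash J\exists y.\,J^\flat R(x,y).
\]
This proves surjectivity.

For injectivity, let $R$ and $S$ be functional in $\Mod_J$, with
$R\vdash J^\flat S$. Then $R(x,y)\wedge S(x,y')$ entails $J^\flat[y\approx y']$,
and hence $J[y\approx y']$. As $S$ is total and extensional, $R\vdash JS$, so
$R$ and $S$ represent the same arrow.

Finally, let $(Y,\approx)$ be a sheaf. By Lemma~\ref{lem:flat},
$(Y,\approx^\flat)$ is an object of $\Mod_J$, and we have just shown that it is
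a sheaf. The two objects become isomorphic in $\Mod_{J^\flat}$, so they are
isomorphic.
\end{proof}

By \emph{finite-type arithmetic} we mean the many-sorted first-order language
over the terms of G\"odel's system~T. In a topos, its types are interpreted by
the natural numbers object, products and exponentials.

\begin{theorem}\label{thm:finite}
For tame $J$, the toposes $\Mod_J$ and $\Eff_j$ satisfy the same sentences of
finite-type arithmetic. In particular this holds for $\Mod_L$ and $\Eff$, and
for $\Mod_K$ and $\Lif$.
\end{theorem}

\begin{proof}
The object $N$ has flat equality, so it is a sheaf, and it is therefore the
natural numbers object of both toposes. Products and exponentials of sheaves are
sheaves. Hence types and terms have the same interpretation in both toposes, and
by Lemma~\ref{lem:sheaf} we may present each type with a flat equality.

A subobject $\varphi$ of such an object satisfies
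$J^\flat\varphi(x)\vdash J[x\approx x]$, so it is closed exactly when it is
flat. We now show by induction that every formula denotes the same closed
subobject in both toposes. The cases of equality, $\wedge$, $\to$ and $\forall$
hold for any subtopos. In the cases of $\bot$ and $\exists$, the subtopos takes
the closure of the subobject computed in $\Mod_J$. That subobject is flat, and
so is already closed. Disjunction is definable from the other connectives and
$\exists$ over $N$.
\end{proof}

\section{Typed Oracles and Shanin's Principle}\label{sec:separation}

It is easy to see that $L$ and $L^\flat$ differ. A realizer of
$L^\flat p\vdash Lp$, applied to $\delay(1)$, would have to produce a computation
that returns $1$ when $p=(\{1\},\{0,1\})$, and can return only $0$ when
$p=\bot$. To show that the toposes are not even equivalent, and to deal with all
codings of the oracles at once, we construct a subtopos that forces a great many
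oracles and still remembers the potential realizers.

\subsection{Enumerating the answers}

\begin{definition}\label{def:typed}
An oracle $(\varphi,\psi)$ is \emph{typed} if there are sets $D_q\subseteq\N$,
for $q\in\N$, such that for every instance $i$:
\begin{enumerate}
\item if $q\in\varphi(i)^\circ$, then $D_q\subseteq\psi(i)^\circ$;
\item if $q\in\varphi(i)^+$, then $D_q\cap\psi(i)^+\neq\emptyset$.
\end{enumerate}
\end{definition}

No computability is required of the sets $D_q$. The main example is an oracle
whose set of potential answers does not depend on the instance, and which has an
actual answer whenever it has an actual query; we then take that set for every
$D_q$. This covers $\MP$ and $\LLPO$, whether their instances are coded as
numbers or as sequences. It also covers oracles that answer with functions of a
fixed finite type.

Fix $Z\subseteq\N$. Let $W^Z_0=\{0\}$, and let $W^Z_{e+1}$ be the range of the
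$e$-th function partial recursive in $Z$. Define
\[
  H_Zp=\bigl(\{e\mid W^Z_e\subseteq p^\circ\text{ and }W^Z_e\cap p^+\neq\emptyset\},\ \
             \{e\mid W^Z_e\subseteq p^\circ\}\bigr).
\]
An actual realizer thus enumerates well-typed candidates, at least one of which
is correct. This is a local operator (Lemma~\ref{lem:Hop}), and
$H_Z\bot\vdash\bot$.

\begin{lemma}\label{lem:typed}
Every countable family of typed oracles is forced by some $H_Z$. Moreover,
$K\le H_Z$ for every $Z$.
\end{lemma}

\begin{proof}
Let $(D^m_q)_q$ witness that the $m$-th oracle is typed, and put
$Z=\{\pair m{\pair qr}\mid r\in D^m_q\}$. For each $m$, there is a total
recursive function sending $q$ to an $e$ with $W^Z_e=D^m_q$. By
Definition~\ref{def:typed}, it witnesses that $H_Z$ forces the $m$-th oracle.
For $\MP$ and $\LLPO$ we may take $D_q=\N$, which is enumerable relative to any
$Z$. The second claim then follows from Theorem~\ref{thm:K}.
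\end{proof}

\subsection{A separating sentence}

We use the following propositional form of \emph{Shanin's principle}:
\[
  \SP:\qquad
  \forall p:\Omega.\ \exists S:\Omega^N.\
  \bigl(p\leftrightarrow\exists n:N.\,\neg\neg S(n)\bigr).
\]
This is a sentence of higher-order arithmetic, so its truth is invariant under
equivalence of toposes. It is known to hold in $\Eff$~\cite{vo94,vo08}, where
$S(n)$ can be taken to say that $n$ realizes $p$. A topology $k$, or its
subtopos, is called \emph{dense} if $k\bot=\bot$.

\begin{lemma}\label{lem:descent}
If $\SP$ holds in a topos, then it holds in every dense subtopos. In particular,
$\SP$ holds in every subtopos of $\Eff$.
\end{lemma}

\begin{proof}
Let $k$ be dense. Negation in the subtopos agrees with negation in the ambient
topos, and negated truth values are $k$-closed. Closed predicates on the
sheafification of $N$ correspond to closed predicates on $N$, and the
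existential quantifier of the subtopos is $k\exists$. So $\SP$ in the subtopos
amounts to the following statement of the ambient topos: for every $k$-closed
$p$,
\begin{equation}\label{eq:SPk}
  k\,\exists S:\Omega^N.\
  \bigl(p\leftrightarrow k\,\exists n:N.\,\neg\neg S(n)\bigr).
\end{equation}
If $p$ is closed and $p\leftrightarrow\exists n.\,\neg\neg S(n)$, then applying
$k$ to both sides gives the equivalence in~\eqref{eq:SPk}.

For the last claim, $\Eff$ is two-valued, so each of its subtoposes is dense or
degenerate.
\end{proof}

\begin{lemma}\label{lem:fails}
The principle $\SP$ fails in $\Mod_{H_Z}$.
\end{lemma}

\begin{proof}
Write $H$ for $H_Z$. An element of $\Omega^N$ is represented by a function
$S:\N\to\Sigma$. The truth value of $\exists n:N.\,\neg\neg S(n)$ is the
componentwise union
\[
  \sigma_S=\bigcup_n\bigl([n\approx n]\wedge\neg\neg S(n)\bigr).
\]
Every $\pair n0$ is a potential realizer of $\sigma_S$. By~\eqref{eq:notnot}, if
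$\sigma_S$ has an actual realizer, then some $\pair n0$ is one. So if
$W^Z_e=\{\pair n0\mid n\in\N\}$, the constant function with value $e$ realizes
$\neg\neg\sigma_S\vdash H\sigma_S$ uniformly in $S$. Since $H$ is dense, it
follows that $H\sigma_S$ is $\neg\neg$-stable.

Suppose that $\SP$ holds in $\Mod_H$, and reason in $\Mod$. By~\eqref{eq:SPk},
every $H$-closed $p$ satisfies $H(\neg\neg p\to p)$. As $\neg\neg p\to p$ is
itself $H$-closed, every such $p$ is stable. Taking $p=Hq$, we find that
$\neg\neg q\vdash Hq$ is realized uniformly in $q$, say by $r$.

Now consider $q_n=(\{n\},\{0,n\})$. By~\eqref{eq:notnot} we have
$0\in(\neg\neg q_n)^+$, and hence
\[
  n\in W^Z_{r\cdot0}\subseteq\{0,n\}\qquad\text{for every }n.
\]
The cases $n=1$ and $n=2$ are incompatible.
\end{proof}

\begin{theorem}\label{thm:nogo}
If $J\le H_Z$ for some $Z$, then $\SP$ fails in $\Mod_J$, and $\Mod_J$ is not
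equivalent to any subtopos of $\Eff$. This applies whenever $J$ is the least
local operator forcing a countable family of typed oracles.
\end{theorem}

\begin{proof}
The topos $\Mod_{H_Z}$ is a dense subtopos of $\Mod_J$, so the first claim
follows from Lemmas~\ref{lem:descent} and~\ref{lem:fails}. The second follows
from Lemma~\ref{lem:typed}.
\end{proof}

\begin{corollary}\label{cor:answer}
Augmenting $\Mod$ by $\MP$ does not give a topos equivalent to $\Eff$, and
augmenting it by $\MP$ and $\LLPO$ does not give a topos equivalent to $\Lif$.
Nor is $\Eff$ or $\Lif$ the largest subtopos of $\Mod$ satisfying some set of
sentences of finite-type arithmetic.
\end{corollary}

\begin{proof}
The first two claims follow from Theorems~\ref{thm:L}, \ref{thm:K}
and~\ref{thm:nogo}. By Theorem~\ref{thm:finite}, any finite-type sentence that
holds in $\Eff$ also holds in the strictly larger subtopos $\Mod_L$, and
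likewise for $\Lif$ and $\Mod_K$.
\end{proof}

\subsection{The size of the gap}

Let $J$ be $L$ or $K$, and put $J_Zp=J^\flat p\wedge H_Zp$. A pointwise
conjunction of local operators is again a local operator.

\begin{theorem}\label{thm:degrees}
For all $Z,Y\subseteq\N$:
\begin{enumerate}
\item $J\le J_Z\le J^\flat$;
\item $\Mod_{J_Z}$ has the same finite-type arithmetic as $\Mod_{J^\flat}$, and
  $\SP$ fails in it;
\item $J_Z\le J_Y$ if and only if $Z\le_TY$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemmas~\ref{lem:flat} and~\ref{lem:typed}.

For (2), observe that $J_Z$ is tame. Its associated operator for $\Eff$ sends
$A$ to $\pair{j(A)}{\{e\mid W^Z_e\cap A\neq\emptyset\}}$. This is equivalent to
$j$: if $j(A)$ is non-empty then so is $A$, and we may use a fixed index of $\N$
as the second component. Now apply Theorems~\ref{thm:finite} and~\ref{thm:nogo}.

For (3), if $Z\le_TY$ then indices relative to $Z$ translate recursively into
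indices relative to $Y$, so $H_Z\le H_Y$. Conversely, let $r$ realize
$J_Zp\vdash J_Yp$. Put
\[
  P=\{0\}\cup\{2n+1\mid n\in Z\}\cup\{2n+2\mid n\notin Z\},
\]
and choose $c$ with $W^Z_c=P$. Let $u$ realize (L2) for $J^\flat$; it is total,
as one sees by taking $p=(\N,\N)$. For every $a\in\N$, the number
$\pair{u\cdot a}c$ is a potential realizer of $J_Z(\emptyset,P)$. So the second
component $e_a$ of $r\cdot\pair{u\cdot a}c$ is defined, and
$W^Y_{e_a}\subseteq P$. If $a\in P$, the same number is an actual realizer of
$J_Z(\{a\},P)$, and so $a\in W^Y_{e_a}$. Therefore $P=\bigcup_aW^Y_{e_a}$ is
recursively enumerable in $Y$, which gives $Z\le_TY$.
\end{proof}

\section{Survey of Related Work}

\subsection{Subtoposes as oracles}

The reading of local operators as oracles goes back to Hyland's embedding of the
Turing degrees into the subtoposes of $\Eff$~\cite{hyland}. It was developed by
Lee and van Oosten~\cite{lee-vo} and by Kihara~\cite{kihara}, and Ahman and
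Bauer~\cite{ahman-bauer} give a general type-theoretic account. The closest work
to ours is that of Kajikawa, Kaku, Kihara and Nakata~\cite{kkkn}, who relate
subtoposes of $\Mod$ to total Weihrauch reducibility and pose the two questions
answered here. The structure of $\Mod$, including its relation to $\Eff$, was
studied by van Oosten~\cite{vo97}.

\paragraph{Discussion}
The operators in Theorem~\ref{thm:degrees} differ from those of Hyland's
embedding in that they make no new function on $N$ computable. The set $Z$ is
used only to certify that a result is well typed. Corollary~\ref{cor:missing}
identifies the oracle that closes each gap. Its potential answers vary with the
instance in a way that the query does not reveal, and by Theorem~\ref{thm:nogo}
some such variation is unavoidable.

\subsection{Delays, choices and enumerations}

The operator $L$ is the familiar lifting monad on actual realizers, paired with
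its partial-correctness reading on potential ones. The set $V(c)$ and the union
construction in Lemma~\ref{lem:Kop} are adapted from Lifschitz~\cite{lifschitz}
and van Oosten~\cite{vo96}. The reduction of finite choice to repeated uses of
$\LLPO$ is folklore. What has to be added in both cases is control of the
potential realizers.

The idea of offering several candidates, one of which is correct, is due to
Herbrand and appears in the Diller--Nahm interpretation~\cite{diller-nahm}. With
finite lists of candidates it leads to van den Berg's Herbrand
topos~\cite{vdberg}, which is also a subtopos of $\Mod$. The operator $H_Z$ uses
enumerations instead, so that a single realizer can offer every element of a
type.

\subsection{Shanin's principle}

Van Oosten~\cite{vo94} uses Shanin's principle in his axiomatization of
higher-order Kleene realizability. The topos $\Mod_L$ shows that it does not
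follow, in intuitionistic higher-order logic, from the whole finite-type theory
of $\Eff$. That theory includes Markov's principle and extended Church's thesis.

\section{Perspective and Future Work}

Adding Markov's principle to modified realizability changes total correctness on
potential realizers into partial correctness. Finite-type arithmetic cannot tell
the result from Kleene's realizability, because its quantifiers only ever
produce propositions whose potential realizers carry no information. A
quantifier over all propositions can.

\paragraph{An internal characterization}
Every subtopos of $\Eff$ satisfies $\MP$ and $\SP$. We do not know whether,
conversely, every subtopos of $\Mod$ that satisfies these two principles is
contained in $\Eff$.

\paragraph{Other algebras}
Our proofs use step-bounded evaluation and the enumerability of Kleene's first
algebra. We have not treated the analogous questions for function realizability.

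\appendix

\section{The Local Operators}

We verify (L1)--(L3) for the three operators. In each case the realizers are
total recursive functions on indices, so only the stated memberships need to be
checked. Our coding conventions ensure that $0$ is a potential realizer of $Lp$,
$Cp$, $Kp$ and $H_Zp$.

\begin{lemma}\label{lem:Lop}
The function $L$ is a local operator.
\end{lemma}

\begin{proof}
Take the realizers
\[
  \Lambda f.\,\Lambda e.\,\delay(f\cdot(e\cdot0)),\qquad
  \Lambda x.\,\delay(x),\qquad
  \Lambda e.\,\delay((e\cdot0)\cdot0).
\]
On potential inputs, if the delayed computation halts, then each intermediate
result is a potential realizer, and hence so is the final one. On actual inputs,
each step halts with an actual realizer.
\end{proof}

\begin{lemma}\label{lem:Kop}
The function $K$ is a local operator.
\end{lemma}

\begin{proof}
For (L2), send $x$ to a delayed code with $F=V=\{x\}$.

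For (L1), given $f$ and $e$, delay the following computation. Compute
$c=e\cdot0$, with refuter $d$, and apply $f$ to every element of $F(c)$. Return
a code $c'$ with $F(c')=f[F(c)]$, whose refuter halts on $y$ iff $d$ halts on
every $x\in F(c)$ with $f\cdot x=y$. Suppose that $f$ and $e$ are potential and
that $e\cdot0\dn$. Then $F(c)\subseteq p^\circ$, so these applications halt and
$F(c')\subseteq q^\circ$. Moreover $V(c')=f[V(c)]$, which is a non-empty subset
of $q^+$ when $f$ and $e$ are actual.

For (L3), given $e$, delay the following computation. Compute $c=e\cdot0$, with
refuter $d$. Wait for a stage at which, for every $x\in F(c)$, at least one of
$x\cdot0$ and $d\cdot x$ has halted. Let $G$ be the set of $x\in F(c)$ for which
$x\cdot0$ has halted by that stage. Return a code $c'$ with
\[
  F(c')=\bigcup_{x\in G}F(x\cdot0).
\]
Its refuter halts on $y$ iff, for every $x\in G$ with $y\in F(x\cdot0)$, either
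$d\cdot x\dn$ or the refuter of $x\cdot0$ halts on $y$.

If $e$ is potential and this computation halts, then $G\subseteq(Kp)^\circ$, so
$F(c')\subseteq p^\circ$. If $e$ is actual, then $x\cdot0\dn$ for $x\in V(c)$
and $d\cdot x\dn$ for the other $x\in F(c)$. Hence the wait ends, and
$V(c)\subseteq G$. It follows that $V(c')=\bigcup_{x\in V(c)}V(x\cdot0)$, which
is a non-empty subset of $p^+$.
\end{proof}

\begin{lemma}\label{lem:Hop}
For every $Z\subseteq\N$, the function $H_Z$ is a local operator.
\end{lemma}

\begin{proof}
By the relativized $s$-$m$-$n$ theorem, there are total recursive functions
that compute indices for the sets
\[
  \{f\cdot x\mid x\in W^Z_e,\ f\cdot x\dn\},\qquad
  \{x\},\qquad
  \bigcup_{d\in W^Z_e}W^Z_d
\]
from $(f,e)$, from $x$ and from $e$ respectively. These give realizers for (L1),
(L2) and (L3). In each case, potential inputs produce a set consisting of
potential realizers, and actual inputs produce a set that also contains an
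actual realizer.
\end{proof}

\end{document}
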